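# Autocorrelation Function of Noisy Signals with Many Incommensurate Frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the autocorrelation of stationary Gaussian noise can be recovered from $N$ samples that also contain $s$ sinusoids of arbitrary frequencies and amplitudes. The optimal error is $N^{-1/2}+(s/N)\log(eN/s)$ for a bounded spectral density. For a spectral density of Sobolev smoothness $\beta>1/2$, it is $N^{-1/2}+s/(N\log(e+s^2/N))+(s/N)^{\beta+1/2}$. In the smooth case, the effect of the sinusoids can be removed to first order exactly when $s=o(\sqrt N)$. No frequency is ever estimated.

## 1 Introduction

The memory of a noisy record cannot be measured until its periodic part has been dealt with. Villani, Ghigliazza and Carmona [1] proceed in three steps: (i) estimate the frequency, (ii) fit the deterministic component, and (iii) correlate the residuals. On temperature data they show that a frequency incommensurate with the Fourier lattice corrupts step (i) and creates false persistence in step (iii). Their remedy covers one fundamental frequency and has no error bound, and they leave several modes open. We allow any number of modes and find the best error that any method can achieve.

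We observe

$$
y_j=d_j+\xi_j,\qquad d_j=\sum_{q=1}^{s}(a_q\cos\omega_qj+b_q\sin\omega_qj),\qquad j=1,\dots,N. \tag{1}
$$

The frequencies and amplitudes are unknown and unrestricted. We take $1\le s\le N$ and put

$$\epsilon=s/N,\qquad \ell=\log(e+s^2/N).$$

Let $\int u$ denote the mean of an even real function $u$ over $[-\pi,\pi]$. Write $w_l(\omega)=\cos l\omega$ and

$$
\gamma_u(l)=\int uw_l,\qquad \|u\|_2^2=\int u^2,\qquad [u]_\beta^2=\sum_{l\in\mathbb Z}(1+|l|)^{2\beta}\gamma_u(l)^2 .
$$

The noise $\xi$ is centered and stationary with spectral density $f$, and is Gaussian unless stated otherwise. Its autocorrelation at a fixed lag $h\ge1$ is $\rho_f(h)=\gamma_f(h)/\gamma_f(0)$. For known $0<m<1<M$, $R>1$ and $\beta>1/2$, we consider the classes

$$
\mathcal B=\{f:\ m\le f\le M\},\qquad \mathcal S=\{f\in\mathcal B:\ [f]_\beta\le R\}.
$$

The *optimal error* $r(\mathcal F)$ is the infimum of those $r$ for which some estimator satisfies $P(|\hat\rho-\rho_f(h)|>r)\le1/4$ for all $d$ in (1) and all $f\in\mathcal F$. Constants $c,C$, and those implicit in $\asymp$, depend only on $m,M,R,\beta,h$ unless indicated. The sample size exceeds such a constant.

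**Theorem 1.** For all $s$,

$$r(\mathcal B)\asymp N^{-1/2}+\epsilon\log(e/\epsilon). \tag{2}$$

**Theorem 2.** For all $s$,

$$r(\mathcal S)\asymp N^{-1/2}+\epsilon/\ell+\epsilon^{\beta+1/2}. \tag{3}$$

For each $\delta>0$, an estimator $\hat f\in\mathcal S$ that does not use $s$ recovers $\gamma_f(0)$, $\gamma_f(h)$ and $\rho_f(h)$ to within $C_\delta$ times this rate, with probability at least $1-\delta$. This upper bound also holds, with constants depending on $L$, for linear processes $\xi_j=\sum_k\psi_{j-k}\eta_k$ with $f\in\mathcal S$ and $\sum|\psi_k|\le L$. Here the $\eta_k$ are i.i.d. with mean 0, variance 1 and $E\eta_k^4\le L$.

**Theorem 3.** Let $\rho^\circ$ be the lag-$h$ sample autocorrelation of the unobserved noise $\xi$. There are estimators with $\sqrt N(\tilde\rho-\rho^\circ)\to0$ in probability, uniformly in $d$ and $f\in\mathcal S$, if and only if $s=o(\sqrt N)$.

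For a fixed number of fixed frequencies, step (i) is well understood [2, 3]. Bounded functions of the periodogram also give spectrum estimates that resist peaks [4, 5]. For growing $s$, the closest work concerns white noise.

- *Estimating $d$.* The mean squared error is at most of order $\epsilon\log N$ for separated frequencies [6]. Ostrovskii [7] obtains $\epsilon\log(eN)\log^2(es)\log(e/\epsilon)$ without separation. No estimator of $d$ can beat $\epsilon\log(e/\epsilon)$; see [7].
- *Estimating the variance.* If all frequencies lie on the Fourier lattice, (1) is a sparse vector model. Comminges, Collier, Ndaoud and Tsybakov [8] show that the optimal error for the variance is then $N^{-1/2}+\epsilon/\ell$. They also find the rate (2) for sub-Gaussian noise of unknown law.

Theorem 2 reaches the lattice rate for incommensurate frequencies and unknown colored noise, as long as $\epsilon^{\beta-1/2}\le1/\ell$. For $s=N^a$ with $1/2<a<1$, it is smaller by a factor $\log^2N$ than the best possible mean squared error for $d$. Least squares residuals cannot match it for the variance. Even for white noise and $d=0$, the fit removes at least the energy of the $s$ largest periodogram ordinates, a bias of order $\epsilon\log(e/\epsilon)$.

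Our main tool is a matrix version of the empirical characteristic function used in [8, 9]. We combine it with the inverse heat operator, a classical device for unbiased estimation [10].

## 2 Hankel Spectrum

We first fix notation. Let $\|\cdot\|$ be the operator norm and $\|\cdot\|_{S_p}$ the Schatten norms. Let $T(u)=(\gamma_u(j-k))_{j,k\le n}$. A Toeplitz matrix of any size with symbol $u$ has norm at most $\|u\|_\infty$. For $x\in\mathbb R^{2n-1}$, define the symmetric matrix

$$H(x)=n^{-1/2}(x_{j+k-1})_{j,k\le n}=\sum_ax_aH_a .$$

Direct computation, and Bessel's inequality for the last relation, give

$$
\|H_a\|\le n^{-1/2},\qquad \sum_aH_a^2=I,\qquad \sum_{a,b}\gamma_u(a-b)H_aH_b=T(u),\qquad \sum_a|\operatorname{tr}H_aQ|^2\le\|Q\|_{S_2}^2 . \tag{4}
$$

An incommensurate sinusoid spreads over all Fourier coefficients, but its Hankel matrix has rank at most two. Hence

$$\operatorname{rank}H(d)\le2s. \tag{5}$$

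The upper bounds use only this property, for $d$ and its filtered or shifted versions. They therefore also cover damped modes and polynomial trends.

The matrix Khintchine inequality [11] states that $E\operatorname{tr}X^{2p}\le(2p-1)!!\operatorname{tr}(EX^2)^p$ for a centered Gaussian symmetric matrix $X$. Jensen's inequality gives $\operatorname{tr}T(u)^p\le n\int u^p$ for $u\ge0$. Thus Gaussian noise $\zeta$ with spectral density $u$ satisfies

$$E\operatorname{tr}H(\zeta)^{2p}\le(2p-1)!!\;n\int u^p. \tag{6}$$

The next estimate adapts the pairing argument of [11].

**Lemma 1.** Partition $\{1,\dots,2p\}$ into pairs $(i_l,j_l)$, and for arbitrary matrices $Y_j$ let

$$
P=\sum_{a_1,\dots,a_{2p}}\ \prod_{l=1}^p\gamma_{u_l}(a_{i_l}-a_{j_l})\;Y_0H_{a_1}Y_1\cdots H_{a_{2p}}Y_{2p}.
$$

Then $\|P\|\le\prod_l\|u_l\|_\infty\prod_j\|Y_j\|$. The same bound holds for $\|P\|_{S_1}$ if any one $\|Y_j\|$ is replaced by $\|Y_j\|_{S_1}$.

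*Proof.* By (4), $V:v\mapsto\sum_aH_av\otimes e_a$ is an isometry. Read the product from right to left. At the first member of pair $l$, apply $V$, which creates a tensor factor. At the second member, apply the Toeplitz matrix of $u_l$ to that factor, and remove the factor with $V^*$. Each $Y_j$ acts on $\mathbb C^n$ alone. Multiplying the norms proves the first claim.

For the second, rotate the trace to write $\operatorname{tr}(WP)=\operatorname{tr}(Y_jP')$. The first claim applies to $P'$. Now maximize over $\|W\|\le1$. ∎

For $\tau>0$, put

$$U(x)=e^{i\sqrt\tau H(x)},\qquad L_u=\tfrac12\sum_{a,b}\gamma_u(a-b)\partial_a\partial_b .$$

Duhamel's formula reads

$$
\partial_{a_1}\cdots\partial_{a_k}U=(i\sqrt\tau)^k\operatorname{Av}\big[U_0H_{a_{\pi(1)}}U_1\cdots H_{a_{\pi(k)}}U_k\big],\qquad U_j=e^{i\theta_j\sqrt\tau H(x)}. \tag{7}
$$

The average is uniform over permutations $\pi$ and over the simplex $\theta_j\ge0$, $\sum\theta_j=1$.

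Consider $F=n^{-1}\operatorname{tr}[T(w)L_{u_1}\cdots L_{u_p}U]$, where $w,u_1,\dots,u_p$ are bounded by 1 in absolute value. For every real $x$,

$$
|\partial_{a_1}\cdots\partial_{a_k}F|\le(\tau/2)^p(\tau/n)^{k/2},\qquad |\nabla F|\le(\tau/2)^p(\tau/n)^{1/2}. \tag{8}
$$

The first bound is Lemma 1, with the $k$ unpaired factors $H_a$ absorbed into the $Y_j$. For the second, rotating the trace gives $\partial_aF=(\tau/2)^p\sqrt\tau\,n^{-1}\operatorname{tr}H_aQ$, where $Q$ does not depend on $a$ and $\|Q\|\le1$. Then apply (4).

Finally, define

$$\Phi(x,u)=\sum_{p\ge0}\frac{L_u^pU(x)}{p!}.$$

Derivatives of $U$ of order $k$ have norm at most $\tau^{k/2}$. We may therefore integrate Taylor series term by term using Wick's formula, and rearrange. For Gaussian noise $\xi'$ with spectral density $f$, this gives

$$E\,\Phi(d+\xi',-g)=\Phi(d,f-g). \tag{9}$$

If $g=f$, the right side is $U(d)$. By (5), it differs from $I$ by a matrix of rank at most $2s$ and norm at most 2, however large the sinusoids are. This will let us test a candidate spectral density $g$ without knowing $d$.

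## 3 The Case of a Bounded Spectral Density

### Upper bound

We combine the polarization formula of [12] with a robust spectral measure of scale, in the spirit of [13]. Let $n=\lfloor(N-h+1)/2\rfloor$ and $x^\pm_j=y_j\pm y_{j+h}$. Each series $x^\pm$ is a sum of $s$ sinusoids and Gaussian noise $\xi^\pm$. That noise has spectral density at most $4M$ and variance $2\gamma_f(0)\pm2\gamma_f(h)$. Set

$$
p=\lceil\log(e/\epsilon)\rceil,\qquad\Theta=4eMp,\qquad V^\pm=\frac1n\operatorname{tr}\min\big(H(x^\pm)^2,\Theta\big),\qquad \hat\rho=\frac{V^+-V^-}{V^++V^-}.
$$

Three errors separate $V^\pm$ from the variance of $\xi^\pm$.

(i) By (5) and interlacing, the eigenvalue counting functions of $H(x^\pm)$ and $H(\xi^\pm)$ differ by at most $2s$. The function $\min(\lambda^2,\Theta)$ has total variation $2\Theta$. Removing the sinusoids thus changes $V^\pm$ by at most $4s\Theta/n$.

(ii) We have $(\lambda^2-\Theta)_+\le\Theta^{1-p}\lambda^{2p}$ and $(2p-1)!!\le p^p$. By (6), removing the clipping then costs at most $\Theta e^{-p}\le\Theta\epsilon$ in expectation.

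(iii) What remains is $n^{-1}\operatorname{tr}H(\xi^\pm)^2$. This is an average of the $(\xi_j^\pm)^2$ with weights at most $1/n$. It is unbiased and has variance at most $32M^2/n$.

Hence $(V^++V^-)/4$ and $(V^+-V^-)/4$ estimate $\gamma_f(0)$ and $\gamma_f(h)$ with mean absolute error at most $C(N^{-1/2}+\epsilon\log(e/\epsilon))$. Since $|\hat\rho|\le1$ and $\gamma_f(0)\ge m$, the same bound holds for $\hat\rho$.

### Lower bound

We use Le Cam's method in the following form. Suppose two priors on $(d,f)$ give mass at least $0.9$ to admissible pairs with $\rho_f(h)\le a$ and with $\rho_f(h)\ge a+3r$, respectively. If the resulting laws of $y$ are within $0.2$ in total variation, then $r(\mathcal F)\ge r$. Otherwise, thresholding an estimator would give a test with total error at most $0.7$.

By Pinsker's inequality, Gaussian laws with equal means and covariances $\Sigma_0,\Sigma_1\ge mI$ are within $C\|\Sigma_0-\Sigma_1\|_{S_2}$ in total variation. Comparing $f=1$ with $f=1+cN^{-1/2}w_h$ gives the term $N^{-1/2}$ in both (2) and (3).

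For the second term of (2), we make a rough spectrum imitate sinusoids exactly. Let $\lambda_k=2\pi k/N$. Given numbers $v_k=v_{-k}\in[0,v_*]$ indexed modulo $N$, put

$$f(\omega)=1+\frac1N\sum_kv_k(2K_{2N}-K_N)(\omega-\lambda_k),$$

where $K_N(\omega)=\sum_{|l|<N}(1-|l|/N)e^{il\omega}\ge0$ is the Fejér kernel.

The averages of $K_N$ and $K_{2N}$ over a shifted lattice are at most 1 and 2. So $|f-1|\le5v_*$, and $f\in\mathcal B$ for a small constant $v_*$. The Fourier coefficients of $2K_{2N}-K_N$ equal 1 for $|l|\le N$. The covariance of $\xi_1,\dots,\xi_N$ is therefore circulant, with eigenvalues $1+v_k$.

In the real orthonormal Fourier basis, the data at frequencies $1\le k<N/2$ are independent vectors $\mathcal N(\theta_k,(1+v_k)I_2)$. Each nonzero $\theta_k\in\mathbb R^2$ is one sinusoid.

Let $\alpha=\epsilon/20$ and $p=\lfloor\log_8(1/\alpha)\rfloor\ge1$. For $j=p,\dots,2p$, let $E_j$ be the exponential law with mean $v^{(j)}=v_*p/j$. Partial fractions give

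$$
Q:=E_p*\cdots*E_{2p}=\sum_jc_jE_j,\qquad c_j=\prod_{\substack{p\le l\le2p\\ l\ne j}}\frac l{l-j},\qquad |c_j|\le\binom{2p}p\binom p{j-p}.
$$

Thus $\sum c_j=1$ and $\alpha\sum|c_j|\le\alpha8^p\le1$. The mean of $Q$ is at least $v_*p/2$. Write $c_j^\pm$ for the positive and negative parts of $c_j$.

Let $\mathcal K=\{1\le k<N/2:\cos h\lambda_k\ge1/2\}$, which has at least $N/8$ elements. Independently for $k\in\mathcal K$, draw $(\theta_k,v_k)$ as follows.

- Under prior 1, it is $(0,v^{(j)})$ with probability $\alpha c_j^+$.
- Under prior 0, it is $(0,v^{(j)})$ with probability $\alpha c_j^-$. With probability $\alpha$, instead, $v_k=0$ and $\theta_k$ is rotation invariant with $|\theta_k|^2/2\sim Q$.

In all remaining cases, and at all other frequencies, take $(0,0)$.

If $z\sim\mathcal N(0,v^{(j)}I_2)$, then $|z|^2/2\sim E_j$. The identity $\sum c_j^+E_j=\sum c_j^-E_j+Q$ therefore shows that the two priors give the same law to $y$. By Markov's inequality, there are more than $s$ sinusoids with probability at most $1/40$.

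The prior means $\bar v$ of $v_k$, $k\in\mathcal K$, differ by $D\ge\alpha v_*p/2\ge c\,\epsilon\log(e/\epsilon)$. The means of $\gamma_f(0)$ and $\gamma_f(h)$ are $1+a\bar v$ and $b\bar v$, with $0\le a\le1$ and $b\ge1/8$. Their ratios under the two priors differ by at least $D/32$. Both autocovariances have standard deviation $O(N^{-1/2})$.

Hence $r(\mathcal B)\ge cD$ whenever $D\ge CN^{-1/2}$. Otherwise the bound $cN^{-1/2}$ suffices. This proves Theorem 1.

## 4 The Case of a Smooth Spectral Density

### The statistic

For an even test function $w$ with $[w]_\beta<\infty$, define

$$S_\tau(x;u,w)=\frac2{n\tau}\operatorname{Re}\operatorname{tr}\big[T(w)(I-\Phi(x,u))\big]. \tag{10}$$

The next two lemmas show that $S_\tau(y;-g,w)$ estimates $\int w(f-g)$. Increasing $\tau$ reduces the effect of the sinusoids but amplifies the noise.

**Lemma 2.** If $[\Delta]_\beta\le2R$ and $\tau\|\Delta\|_\infty\le1$, then

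$$
\Big|S_\tau(d;\Delta,w)-\int w\Delta\Big|\le\|w\|_\infty\Big(\frac{28s}{n\tau}+10\tau\|\Delta\|_2^2\Big)+\frac{2R[w]_\beta}n. \tag{11}
$$

*Proof.* At $x=d$, each $U_j$ in (7) satisfies $\|U_j-I\|_{S_1}\le4s$, by (5). Replace the $U_j$ by $I$ one at a time. Lemma 1 gives

$$
\|\Phi(d,\Delta)-\Phi(0,\Delta)\|_{S_1}\le4s\sum_p\frac{2p+1}{2^pp!}\le14s .
$$

At $x=0$, the terms $p=0,1$ of $\Phi$ sum to $I-\tau T(\Delta)/2$, by (4). They contribute

$$n^{-1}\operatorname{tr}T(w)T(\Delta)=\sum_l(1-|l|/n)_+\gamma_w(l)\gamma_\Delta(l).$$

This is within $[w]_\beta[\Delta]_\beta/n$ of $\int w\Delta$.

For the other terms, let $\zeta=\zeta_++i\zeta_-$, where $\zeta_\pm$ are independent Gaussian series whose spectral densities are the positive and negative parts of $\Delta$. Then $E\zeta_a\zeta_b=\gamma_\Delta(a-b)$. Wick's formula gives

$$\frac{L_\Delta^pU(0)}{p!}=\frac{(-\tau)^p}{(2p)!}\,EH(\zeta)^{2p}.$$

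By Hölder's inequality for Schatten norms, the triangle inequality and (6), its trace norm is at most $n(2\tau)^p\int|\Delta|^p/p!$. The sum over $p\ge2$ is at most $5n\tau^2\|\Delta\|_2^2$. ∎

Put $\kappa^2=\sum_l(1+|l|)^{-2\beta}$ and $B=\kappa R$. Let

$$Z_\tau=\sup\big\{|S_\tau(y;-g,w)-S_\tau(d;f-g,w)|:\ g\in\mathcal S,\ [w]_\beta\le1\big\}.$$

**Lemma 3.** For either kind of noise in Theorem 2, $Z_\tau\le\sum_{p\ge0}Z_{\tau,p}$, where $Z_{\tau,p}$ comes from the $p$-th term of $\Phi(y,-g)$ and

$$\|Z_{\tau,p}\|_{L^2}\le C\,\frac{1+\tau}{\sqrt{n\tau}}\,\frac{(B\tau/2)^p}{p!}. \tag{12}$$

*Proof.* Let $F$ be as in (8), and let $A=(\tau/2)^p\sqrt\tau(1+\tau)$. With $\xi'$ as in (9), put

$$X_p(w,u_1,\dots,u_p)=F(d+\xi)-EF(d+\xi').$$

We first show that $\|X_p\|_{L^2}\le CAn^{-1/2}$. For Gaussian noise, this is (8) together with the Poincaré inequality $\operatorname{Var}F\le M\,E|\nabla F|^2$.

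For a linear process, regard $F(d+\xi)$ as a function $G$ of the innovations. Put $b_k=n^{-1/2}\sum_{a=1}^{2n-1}|\psi_{a-k}|$. By (8),

$$|\nabla G|\le LAn^{-1/2},\qquad |\partial_k^2G|\le Ab_k^2,\qquad |\partial_k^3G|\le Ab_k^3 .$$

Also $\sum b_k^3\le Cn^{-1/2}$ and $\sum b_k^4\le C/n$. Replacing the innovations by Gaussian ones, one at a time, changes $EG$ by at most $CA\sum b_k^3$.

Let $\eta^{(k)}$ be $\eta$ with $\eta_k$ set to zero. The Efron–Stein inequality and Taylor's formula give

$$
\operatorname{Var}G\le\sum_kE|G(\eta)-G(\eta^{(k)})|^2\le C\sum_k\big(E|\partial_kG(\eta^{(k)})|^2+A^2b_k^4\big)\le\frac{CA^2}n.
$$

Here we used the independence of $\eta_k$ and $\eta^{(k)}$, and then $|\partial_kG(\eta^{(k)})|\le|\partial_kG(\eta)|+Ab_k^2|\eta_k|$. This proves the bound on $X_p$.

By (9), we may take $Z_{\tau,p}=\frac2{\tau p!}\sup|X_p(w,g,\dots,g)|$. The map $X_p$ is multilinear. Expanding $w$ and $g$ in cosines and applying Cauchy–Schwarz,

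$$
\sup|X_p(w,g,\dots,g)|^2\le R^{2p}\sum_{l_0,\dots,l_p}\ \prod_{i=0}^p(1+|l_i|)^{-2\beta}\,|X_p(w_{l_0},\dots,w_{l_p})|^2 .
$$

The expectation of the right side is at most $CR^{2p}\kappa^{2p+2}A^2/n$, which gives (12). ∎

### Upper bound

Take $n=\lfloor(N+1)/2\rfloor$. Let $\tau$ range over the grid $\tau_0,2\tau_0,4\tau_0,\dots$, where $\tau_0=1/(20M)$. On this grid, (12) gives $\|Z_\tau\|_{L^2}\le Ce^{B\tau}N^{-1/2}$. Put

$$\nu(\tau)=Ke^{2B\tau}N^{-1/2}.$$

For a large constant $K=K_\delta\ge4R$, Chebyshev's inequality and a union bound show that $Z_\tau\le\nu(\tau)$ on the whole grid with probability at least $1-\delta$. We work on this event, and let constants depend on $\delta$.

For $g\in\mathcal S$, let $\mathcal E(g)\in[0,\infty]$ be the least number such that

$$|S_\tau(y;-g,w)|\le\mathcal E(g)\,\|w\|_\infty/\tau+\nu(\tau)[w]_\beta$$

for all $w$ and all grid points $\tau$. The estimator $\hat f$ is a measurable minimizer of $\mathcal E$. One exists because $\mathcal E$ is lower semicontinuous and $\mathcal S$ is compact in the uniform norm.

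Since $\|U(d)-I\|_{S_1}\le4s$, we have $|S_\tau(d;0,w)|\le16\epsilon\|w\|_\infty/\tau$. Hence $\mathcal E(\hat f)\le\mathcal E(f)\le16\epsilon$.

Put $\Delta=f-\hat f$. At each grid point with $\tau\|\Delta\|_\infty\le1$, Lemma 2 now gives

$$
\Big|\int w\Delta\Big|\le\|w\|_\infty\big(72\epsilon/\tau+10\tau\|\Delta\|_2^2\big)+3\nu(\tau)[w]_\beta. \tag{13}
$$

Let $\tau_*$ be the largest grid point not exceeding $\tau_0+\ell/(8B)$, and put $\nu_*=\nu(\tau_*)$. Then $\tau_*\asymp\ell$ and $\nu_*\le Ce^{\ell/4}N^{-1/2}$. It follows that

$$\nu_*\le CN^{-1/4},\qquad\tau_*\nu_*\le Ce^{\ell/2}N^{-1/2}/\ell\le C(N^{-1/2}+\epsilon/\ell).$$

Let $\tau\le\tau_*$ be the largest grid point with $20\tau\|\Delta\|_\infty\le1$. The point $\tau_0$ qualifies. Taking $w=\Delta$ in (13) and absorbing the quadratic term,

$$\|\Delta\|_2^2\le144\,\epsilon\|\Delta\|_\infty/\tau+C\nu_*. \tag{14}$$

Now take $w=w_0$ or $w=w_h$ in (13), and insert (14):

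$$|\gamma_\Delta(0)|+|\gamma_\Delta(h)|\le C\epsilon/\tau+C\tau_*\nu_*. \tag{15}$$

If $\tau=\tau_*$, this is the required bound. Otherwise $1/\tau<40\|\Delta\|_\infty$, and (14) becomes

$$\|\Delta\|_2^2\le C\epsilon\|\Delta\|_\infty^2+CN^{-1/4}.$$

For any $J>0$, splitting the Fourier series at $1+|l|=J$ gives

$$\|\Delta\|_\infty\le C\big(J^{1/2}\|\Delta\|_2+J^{1/2-\beta}\big).$$

Choose $J=c\min(1/\epsilon,N^{1/8})$, with $c$ small enough to absorb the term containing $\|\Delta\|_\infty$. We obtain

$$1/\tau<40\|\Delta\|_\infty\le C(\epsilon^{\beta-1/2}+N^{-c})\le C(\epsilon^{\beta-1/2}+1/\ell).$$

So (15) gives the rate (3) in this case too. The bound for $\rho_{\hat f}(h)$ follows because $\gamma_{\hat f}(0)\ge m$.

### Lower bound

*The term $\epsilon/\ell$.* We match moments, as in [14], to obtain a colored version of the lower bound in [8]. Let $\varphi_v$ be the $\mathcal N(0,v)$ law or its density. Let $\alpha=\epsilon/100$, let $p\ge1$ be an integer, and let $0\le t'\le\alpha/(8p)$.

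On polynomials of degree at most $p$, consider the functional

$$\Lambda(P)=\sum_{j\ge1}\frac{(-t'/2)^j}{j!}P^{(2j)}(0).$$

V. Markov's coefficient inequality [15] gives $|P^{(r)}(0)|\le(p/A)^r\max_{[-A,A]}|P|$. With $A^2=p/8$, the norm of $\Lambda$ is at most $e^{4pt'}-1\le\alpha$. By the Hahn–Banach theorem, $\Lambda$ is represented by a signed measure $\sigma=\sigma_+-\sigma_-$ on $[-A,A]$ of norm at most $\alpha$.

Since $\Lambda(1)=0$, the measures $\sigma_\pm$ have a common mass $a$. Put

$$\mu_0=\frac{\delta_0+\sigma_-*\varphi_{t'}}{1+a},\qquad\mu_1=\frac{\delta_0+\sigma_+}{1+a},\qquad v=1+t',$$

where $\delta_0$ is the point mass at zero. Both laws give mass at least $1-\alpha$ to zero, and

$$(1+a)(\mu_1*\varphi_v-\mu_0*\varphi_1)=\varphi_v+\sigma*\varphi_v-\varphi_1 .$$

Divide the right side by $\varphi_v$ and expand in Hermite polynomials. Its squared norm in $L^2(\varphi_v)$ is

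$$\sum_{j\ge1}\frac{(\int\theta^j\,d\sigma-m_j)^2}{j!\,v^j},$$

where $m_j=(-t')^{j/2}(j-1)!!$ for even $j$ and $m_j=0$ for odd $j$. The terms with $j\le p$ vanish by construction. For $j>p$, we have $A^{2j}/j!\le2^{-j}$ and $m_j^2/j!\le t'^j\le\alpha^22^{-j}$. Since $\mu_1*\varphi_v\ge\varphi_v/(1+a)$,

$$\chi^2(\mu_0*\varphi_1\,\|\,\mu_1*\varphi_v)\le4\alpha^22^{-p}. \tag{16}$$

Now take $f_0=1$ and $f_1=1+t(1+w_h)$, with $t=c\alpha/p$ and $c\le1/16$ small. Both lie in $\mathcal S$, and their lag-$h$ autocorrelations differ by $t/(2+2t)$.

The covariance under $f_1$ differs in only $2h$ entries, each by $t/2$, from the circulant matrix with eigenvalues $1+t(1+\cos h\lambda_k)$. Replacing it by that matrix costs at most $Ct$ in total variation.

Under hypothesis $i$, draw the $N$ real Fourier coordinates of $d$ independently from $\mu_i$, using $t'=t(1+\cos h\lambda_k)$ at frequency $\lambda_k$. The expected number of sinusoids is at most $s/100$. By (16), the two laws of $y$ are within

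$$\tfrac12\big(e^{4N\alpha^22^{-p}}-1\big)^{1/2}+Ct \tag{17}$$

in total variation. For $p=\lceil\ell/\log2\rceil$ and small $c$, this is less than $0.2$. Hence $r(\mathcal S)\ge c\epsilon/\ell$.

*The term $\epsilon^{\beta+1/2}$.* We may assume $s\ge\sqrt N$, since otherwise this term is below $N^{-1/2}$. Let $b=\epsilon/(8h)$, and let $\phi\ge0$ be a fixed nonzero smooth even function supported in $[-1,1]$. Put $u(\omega)=cb^{\beta-1/2}\phi(\omega/b)$. For small $c$, we have $1+u\in\mathcal S$ and $\rho_{1+u}(h)\ge c'\epsilon^{\beta+1/2}$.

Noise with spectral density $1+u$ is white noise plus the independent series

$$\zeta_j=\int_0^b\sqrt{u(\omega)/\pi}\,\big(\cos j\omega\,dB_1(\omega)+\sin j\omega\,dB_2(\omega)\big),$$

where $B_1,B_2$ are independent Brownian motions. Replace $\cos j\omega$ and $\sin j\omega$ by their Lagrange interpolants in $\omega$ at $s$ fixed nodes of $[0,b]$. The result is a random sum $d$ of $s$ sinusoids.

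The interpolation error is at most $(Nb)^s/s!\le2^{-s}$. White noise plus $d$ and white noise plus $\zeta$ are therefore within $E|\zeta-d|\le C\sqrt N2^{-s}$ in total variation. This tends to zero, so $r(\mathcal S)\ge c\epsilon^{\beta+1/2}$. Theorem 2 is proved.

## 5 The Case of Few Modes

### Sufficiency

Assume $s=o(\sqrt N)$. By (14), $\Delta=f-\hat f$ satisfies $\|\Delta\|_2^2\le C_\delta N^{-1/2}$ with probability at least $1-\delta$. We improve $\hat f$ by one correction step.

Fix an integer $J\ge1$ and $\tau\le\tau_0$. Put $n=\lfloor N/(J+1)\rfloor$, and form the overlapping windows $y^{(k)}=(y_{kn+1},\dots,y_{kn+2n-1})$. Define

$$\tilde\gamma(h)=\gamma_{\hat f}(h)+\frac1J\sum_{k=0}^{J-1}S_\tau(y^{(k)};-\hat f,w_h).$$

Consider one window, and write $G(x)=S_\tau(x;0,w_h)$. Lemma 2, and (12) summed over $p\ge1$, give

$$
S_\tau(y;-\hat f,w_h)=\gamma_\Delta(h)+G(d+\xi)-EG(d+\xi)+O_P\Big(\frac s{n\tau}+\tau\|\Delta\|_2^2+\frac1n+\sqrt{\frac\tau n}\Big).
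$$

We compare $G(d+\xi)$ with the quadratic form $G_0(\xi)=n^{-1}\operatorname{tr}WX^2$, where $W=T(w_h)$ and $X=H(\xi)$. By (7),

$$
\partial_aG(d+\xi)=\frac2{n\sqrt\tau}\operatorname{Im}\operatorname{tr}H_aQ,\qquad Q=\int_0^1e^{i(1-\theta)\sqrt\tau(H(d)+X)}\,W\,e^{i\theta\sqrt\tau(H(d)+X)}\,d\theta .
$$

Expand $Q$ to first order in $X$ by Duhamel's formula. The remainder has $S_2$ norm at most $C\tau\|X\|_{S_4}^2$. Then replace each exponential of $H(d)$ by $I$. By (5) and Hölder's inequality, this costs at most $C(\sqrt s+\sqrt\tau\,s^{1/4}\|X\|_{S_4})$. Therefore

$$\Big\|Q-W-\frac{i\sqrt\tau}2(XW+WX)\Big\|_{S_2}\le C\big(\sqrt s+\tau\|X\|_{S_4}^2\big).$$

The two leading terms of $Q$ produce exactly $\partial_aG_0(\xi)$. By (4), (6) and the Poincaré inequality,

$$\operatorname{Var}\big(G(d+\xi)-G_0(\xi)\big)\le\frac Cn\Big(\frac s{n\tau}+\tau\Big).$$

Within a window, $G_0(\xi)=\sum_a\pi_a\xi_a\xi_{a+h}$ has triangular weights $\pi_a=n^{-2}(\min(a,2n-a)+O(h))$. Consecutive triangles add up to a constant. The averaged weights $\bar\pi_a$ thus satisfy $\sum_{a\le N-h}(\bar\pi_a-1/N)^2\le C/(JN)$ for large $N$.

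A Gaussian quadratic form $\sum_a c_a\xi_a\xi_{a+h}$ has variance at most $2M^2\sum c_a^2$. Let $\gamma^\circ(h)=N^{-1}\sum_{j\le N-h}\xi_j\xi_{j+h}$. Outside an event of probability $\delta$, we conclude that

$$\sqrt N\big(\tilde\gamma(h)-\gamma^\circ(h)\big)=O_P\big(J^{-1/2}+\sqrt{J\tau}+C_\delta\tau\big)+o_P(1),$$

uniformly in $d$ and $f$. The right side becomes arbitrarily small if we choose $\delta$ small, $J$ large, and then $\tau$ small. A diagonal sequence of choices makes it $o_P(1)$. The same argument applies at lag 0, and $\tilde\rho=\tilde\gamma(h)/\tilde\gamma(0)$ has the stated property.

### Necessity

If $s\ne o(\sqrt N)$, we may pass to a subsequence and reduce $s$ to $\lceil c_0\sqrt N\rceil$ for some $c_0>0$. Use the priors leading to (17), now with $p$ fixed and large. Both are admissible with probability tending to one. Their laws for $y$ are within $C2^{-p/2}+o(1)$ in total variation, where constants may depend on $c_0$.

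Under $f_0$ the noise is white. Under $f_1$ it is a two-term moving average with a coefficient of order $1/(p\sqrt N)$. So $\sqrt N\rho^\circ$ converges in law to $\mathcal N(0,1)$ and to $\mathcal N(c/p,1)$, respectively.

If $\sqrt N(\tilde\rho-\rho^\circ)\to0$ uniformly, the probabilities of $\{\tilde\rho>0\}$ under the two priors would differ by at least $c'/p$ in the limit. For large $p$ this exceeds $C2^{-p/2}$, a contradiction. Theorem 3 is proved.

## 6 Conclusion

We have found the optimal error for the autocorrelation of a noisy signal with any number of frequency modes. The parametric rate survives exactly when $s=O(\sqrt N/\log N)$ for bounded spectra, and exactly when $s=O(\sqrt N)$ for smooth ones. Incommensurability does not affect these thresholds: the lower bounds that determine them use only lattice frequencies, while the upper bounds allow all frequencies.

The estimator of Theorem 1 needs two eigenvalue computations and an upper bound on $s$. That of Theorem 2 needs no knowledge of $s$, but it is defined by a non-convex minimization, for which we do not provide an efficient algorithm. The optimal error for $0<\beta\le1/2$, and bounds uniform over all lags, are left open.

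## References

[1] D. Villani, R. M. Ghigliazza and R. Carmona, Frequency content and autocorrelation function of noisy periodic signals, arXiv:cond-mat/0305146 (2003).

[2] E. J. Hannan, The estimation of frequency, *J. Appl. Probab.* 10 (1973).

[3] H.-T. Wu and Z. Zhou, Frequency detection and change point estimation for time series of complex oscillation, arXiv:2005.01899.

[4] S.-T. Chiu, Peak-insensitive parametric spectrum estimation, *Stochastic Process. Appl.* 35 (1990).

[5] R. von Sachs, Peak-insensitive non-parametric spectrum estimation, *J. Time Ser. Anal.* 15 (1994).

[6] G. Tang, B. N. Bhaskar and B. Recht, Near minimax line spectral estimation, arXiv:1303.4348.

[7] D. M. Ostrovskii, Near-optimal and tractable estimation under shift-invariance, arXiv:2411.03383.

[8] L. Comminges, O. Collier, M. Ndaoud and A. B. Tsybakov, Adaptive robust estimation in sparse vector model, arXiv:1802.04230.

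[9] J. Jin and T. T. Cai, Estimating the null and the proportion of nonnull effects in large-scale multiple comparisons, *J. Amer. Statist. Assoc.* 102 (2007).

[10] A. N. Kolmogorov, Unbiased estimates, *Izv. Akad. Nauk SSSR Ser. Mat.* 14 (1950).

[11] A. Buchholz, Operator Khintchine inequality in non-commutative probability, *Math. Ann.* 319 (2001).

[12] R. Gnanadesikan and J. R. Kettenring, Robust estimates, residuals, and outlier detection with multiresponse data, *Biometrics* 28 (1972).

[13] M. Gavish and D. L. Donoho, The optimal hard threshold for singular values is $4/\sqrt3$, *IEEE Trans. Inform. Theory* 60 (2014).

[14] T. T. Cai and M. G. Low, Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional, *Ann. Statist.* 39 (2011).

[15] T. J. Rivlin, *Chebyshev Polynomials*, 2nd ed., Wiley (1990).
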